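\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\lk}{lk}
\newcommand{\Sp}{\mathbb{S}}

\title{A short proof of the upper bound theorem\\ for flag homology 5-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zheng's theorem that the balanced join of three circles, and no other complex, maximizes the face numbers of flag homology $5$-manifolds with $n$ vertices. The proof counts edges and facets from a single vertex of maximum degree. It yields the same bounds for all $5$-dimensional flag Eulerian complexes, normal or not, and determines all maximizers in this class.
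\end{abstract}

\section{Introduction}

A \emph{flag} complex is a simplicial complex whose faces are exactly the cliques of its graph. Order complexes of posets are the standard examples. Bounding the number $f_i$ of $i$-dimensional faces of such a complex is a problem about counting cliques, and we will treat it as one.

For polytopes and simplicial spheres of a given dimension with $n$ vertices, the largest value of each $f_i$ was determined by McMullen \cite{M} and Stanley \cite{St}. From dimension three on, the extremal spheres have complete graphs, so another family has to take their place in the flag case. For $n\geq 4m$, let $J_m(n)$ be the join of $m$ circles whose lengths add up to $n$ and differ by at most one, and let $J_m^*(n+2)$ be its suspension.

\begin{conjecture}[Nevo--Petersen \cite{NP}, Lutz--Nevo \cite{LN}]\label{conj: odd}
Let $m\geq 2$ and $1\leq i\leq 2m-1$. Every flag homology $(2m-1)$-sphere $\Delta$ with $n$ vertices satisfies $f_i(\Delta)\leq f_i(J_m(n))$, with equality only for $\Delta=J_m(n)$.
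\end{conjecture}

\begin{conjecture}[Adamaszek--Hladk\'y \cite{AH}]\label{conj: even}
Every flag homology $2m$-sphere $\Delta$ with $n$ vertices satisfies $f_i(\Delta)\leq f_i(J^*_m(n))$ for all $i$.
\end{conjecture}

In dimensions at most four, the inequalities follow from Gal's work \cite{G} on the roots of $h$-polynomials. Adamaszek and Hladk\'y \cite{AH} proved Conjecture \ref{conj: odd} for flag manifolds with sufficiently many vertices. Zheng proved it for all flag $3$-manifolds and for the edge number of flag $5$-manifolds in \cite{Z1}, and then for all face numbers of flag homology $5$-manifolds in \cite[Theorems 3.6 and 3.10]{Z2}. The inequalities of \cite{Z2} also cover $5$-dimensional flag Eulerian normal pseudomanifolds.

The facet bound in \cite{Z2} starts from an inclusion-exclusion estimate for the sum of the degrees in a facet. Together with Gal's theorem and H\"older's inequality, this gives $f_5\leq (n/3)^3$, which must then be refined when $3\nmid n$. The edge bound comes from \cite{Z1}. The cases of equality for $f_1$ and $f_5$ are settled by two different structural arguments.

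In this paper we give a shorter proof of Zheng's theorem, see Theorems \ref{thm: bound} and \ref{thm: equality}. We fix a vertex $v$ of maximum degree and consider the set $W$ of vertices outside its link. Both bounds then follow from one fact: every facet of the link extends to exactly two facets, each time by a vertex of $W$. The resulting estimates are exact for every $n$, and a single lemma describes the extremal complexes. No connectivity assumption is needed, so the bounds hold for all $5$-dimensional flag Eulerian complexes. (For $f_5$ this was noted in \cite[Remark 3.7]{Z2}.) We also find all maximizers in this class, as was done in dimension three in \cite{Z1}.

Splitting a graph at a vertex of maximum degree is the idea of Erd\H{o}s's proof of Tur\'an's theorem \cite{E}. Zheng \cite{Z1} applied it to edge numbers, using that $W\setminus\{v\}$ induces a connected subcomplex in a normal pseudomanifold. To our knowledge, the new points here are its use for facets, the replacement of connectivity by a pair of disjoint facets of the link, and the treatment of equality. Like Zheng, we need Gal's bound for $4$-dimensional links. We prove it in a few lines by a known argument on clique polynomials, so that nothing is quoted from \cite{G,Z1,Z2}.

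Section 2 fixes the notation and records two elementary lemmas. Section 3 proves the upper bounds and then identifies the maximizers.

\section{Preliminaries}

All complexes are finite, and we identify isomorphic complexes. We write $V(\Delta)$ for the vertex set of $\Delta$, $\Delta[U]$ for the subcomplex induced on $U\subseteq V(\Delta)$, and $\Delta*\Gamma$ for the join. The \emph{link} of a face $\sigma$ is $\lk(\sigma)=\{\tau\setminus\sigma:\sigma\subseteq\tau\in\Delta\}$. The \emph{degree} of a vertex $u$ is $\deg u=f_0(\lk(u))$. A \emph{non-neighbor} of $u$ is a vertex that is neither equal nor adjacent to $u$. In a flag complex, $\lk(\sigma)$ is the subcomplex induced on the common neighbors of the vertices of $\sigma$, so it is flag as well. The \emph{$f$-polynomial} of $\Delta$ is
\[F_\Delta(x)=\sum_{\sigma\in\Delta}x^{|\sigma|}=1+f_0x+f_1x^2+\cdots.\]

Let $\Delta$ be pure of dimension $d-1$. It is a \emph{pseudomanifold} if each $(d-2)$-face lies in exactly two facets. A pseudomanifold is \emph{normal} if all its links of positive dimension, including $\lk(\emptyset)=\Delta$, are connected. We call $\Delta$ a \emph{homology manifold} if, over some fixed field, the link of each nonempty face $\sigma$ has the homology of $\Sp^{d-1-|\sigma|}$. We call $\Delta$ \emph{Eulerian} if the link of each face $\sigma$, empty or not, has the Euler characteristic of $\Sp^{d-1-|\sigma|}$, that is,
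\begin{equation}\label{eq: Eulerian}
F_{\lk(\sigma)}(-1)=(-1)^{d-|\sigma|}.
\end{equation}
An Eulerian complex is a pseudomanifold, and both properties pass to links. We use Klee's Dehn--Sommerville relations \cite{K} in the following form.

\begin{lemma}\label{lm: DS}
Odd-dimensional homology manifolds are Eulerian. If $\Delta$ is a $(d-1)$-dimensional Eulerian complex with $n$ vertices and $y=x+x^2$, then
\[
F_\Delta(x)=\begin{cases}
(1+2x)\big(1+(n-2)y\big) & \text{if } d=3,\\
(1+2x)\big(1+(n-2)y+\frac12 f_4\,y^2\big) & \text{if } d=5,\\
1+ny+(f_1-n)y^2+f_5\,y^3 & \text{if } d=6.
\end{cases}
\]
In particular, $f_1=3(n-2)$ if $d=3$, and $f_1=3(n-2)+\frac12f_4$ if $d=5$. If $d=6$, then
\begin{equation}\label{eq: DS}
f_2=2(f_1-n)+f_5,\qquad f_3=(f_1-n)+3f_5,\qquad f_4=3f_5.
\end{equation}
\end{lemma}

\begin{proof}
If (\ref{eq: Eulerian}) holds for all nonempty faces, then the binomial theorem gives
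\[F_\Delta(-1-x)=\sum_{\sigma\in\Delta}(-x)^{|\sigma|}F_{\lk(\sigma)}(-1)=(-1)^d\big(F_\Delta(x)-1\big)+F_\Delta(-1).\]
For even $d$, setting $x=-\frac12$ yields $F_\Delta(-1)=1$, which proves the first claim. For Eulerian $\Delta$, the identity says that $F_\Delta$ is an even or odd polynomial in $1+2x$, according to the parity of $d$. Since $(1+2x)^2=1+4y$, the formulas follow by comparing coefficients.
\end{proof}

The next lemma uses a standard exchange argument, cf.\ \cite[Proposition 2.2]{At}.

\begin{lemma}\label{lm: disjoint}
In a flag $(d-1)$-pseudomanifold, every vertex has a non-neighbor, and any two disjoint faces (possibly empty) extend to two disjoint facets. In particular, there are at least $2d$ vertices.
\end{lemma}

\begin{proof}
Let $u$ be a vertex of a facet $\sigma$, and let $(\sigma\setminus\{u\})\cup\{u^*\}$ be the other facet containing $\sigma\setminus\{u\}$. Then $u^*$ is a non-neighbor of $u$, since $\sigma\cup\{u^*\}$ is too large to be a clique.

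Given disjoint faces $\tau$ and $\tau'$, choose facets $\sigma\supseteq\tau$ and $\sigma'\supseteq\tau'$ with $|\sigma\cap\sigma'|$ minimal. Suppose that $u\in\sigma\cap\sigma'$, where by symmetry $u\notin\tau$. The non-neighbor $u^*$ of $u$ is not in $\sigma'$, so replacing $u$ by $u^*$ in $\sigma$ makes the intersection smaller, a contradiction.
\end{proof}

By a \emph{circle} we mean a cycle $C_p$ of length $p\geq4$. A join of $m$ circles of lengths $p_1,\dots,p_m$ with sum $n$ has
\begin{equation}\label{eq: joins}
f_1=n+\sum_{i<j}p_ip_j\qquad\text{and}\qquad f_{2m-1}=p_1\cdots p_m.
\end{equation}
If $p_i\geq p_j+2$, then replacing $(p_i,p_j)$ by $(p_i-1,p_j+1)$ increases both numbers. Hence $J_m(n)$ is the only maximizer of either number among these joins. Note also that $f_{2m}(J_m^*(n))=2f_{2m-1}(J_m(n-2))$ is strictly increasing in $n$.

\section{Proof of the main theorem}

By (\ref{eq: DS}), only the edges and the facets have to be counted. We first bound their numbers in a vertex link, and then pass from the links to the whole complex.

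The bound for links is due to Gal \cite{G} in the case of homology spheres, and Zheng \cite{Z2} observed that it holds for Eulerian complexes. Gal finds a real root of the $f$-polynomial from the growth series of a Coxeter group. We use instead the elementary fact that the largest real root of a clique polynomial is monotone under taking induced subgraphs, see Fisher and Solow \cite{FS} and Hajiabolhassan and Mehrabadi \cite{HM}. Its proof is included.

\begin{lemma}\label{lm: links}
Let $L$ be a $4$-dimensional flag Eulerian complex with $a$ vertices. Then $f_i(L)\leq f_i(J_2^*(a))$ for $i=1,4$.
\end{lemma}

\begin{proof}
If every vertex has exactly one non-neighbor, then $L$ is the join of five copies of $\Sp^0$, which is $J_2^*(10)$. Otherwise, by Lemma \ref{lm: disjoint}, some vertex has two non-neighbors. These three vertices induce a subcomplex with $f$-polynomial $1+3x$ or $1+3x+x^2$, and both polynomials have a root in $(-\frac12,0)$.

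For $U\subseteq V(L)$ put $F_U=F_{L[U]}$, and let $t$ be the largest real number that is a root of some $F_U$. Every $F_U$ is positive on $[0,\infty)$, so $-\frac12<t<0$ and $F_U(t)\geq0$ for all $U$. If $u\notin U$ and $N$ is the set of neighbors of $u$ in $U$, then by flagness
\[0\leq F_{U\cup\{u\}}(t)=F_U(t)+tF_N(t)\leq F_U(t).\]
Starting from a set $U$ with $F_U(t)=0$ and adding one vertex at a time, we obtain $F_L(t)=0$.

Since $1+2t\neq0$, the quadratic $1+(a-2)y+\frac12f_4(L)y^2$ of Lemma \ref{lm: DS} has a real root. Its discriminant is therefore nonnegative, and the integer $\frac12f_4(L)=f_1(L)-3(a-2)$ is at most $\lfloor(a-2)^2/4\rfloor$. This is its value for $J_2^*(a)$.
\end{proof}

Now let $m\geq2$ and let $\Delta$ be a flag $(2m-1)$-pseudomanifold with $n$ vertices. The following notation is used in the rest of the paper. Fix a vertex $v$ of maximum degree $a$, and put
\[L=\lk(v),\qquad A=V(L),\qquad W=V(\Delta)\setminus A,\qquad p=|W|+2=n-a+2.\]
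Thus $L=\Delta[A]$ and $v\in W$. By Lemma \ref{lm: disjoint}, we have $p\geq4$ and all degrees are at least $4m-2$. We will compare $\Delta$ and $L$ with
\[J=C_p*J_{m-1}(a-2)\qquad\text{and}\qquad J^*=\Sp^0*J_{m-1}(a-2)=J_{m-1}^*(a).\]
The complex $J$ is a join of $m$ circles with $n$ vertices in total, and
\begin{equation}\label{eq: model}
2f_{2m-1}(J)=p\,f_{2m-2}(J^*),\qquad f_1(J)=f_1(J^*)+a(p-2)-(p-4).
\end{equation}

The next proposition passes from the bounds of Conjecture \ref{conj: even} to those of Conjecture \ref{conj: odd}. Part (1) is \cite[Proposition 3.5]{Z2}, and part (2) extends the inequality of \cite[Proposition 4.2]{Z1} to pseudomanifolds.

\begin{proposition}\label{prop: count}
Let $m\geq2$ and let $\Delta$ be a flag $(2m-1)$-pseudomanifold with $n$ vertices.
\begin{enumerate}
\item[\rm(1)] If $f_{2m-2}(\lk(u))\leq f_{2m-2}(J_{m-1}^*(\deg u))$ for every vertex $u$, then $f_{2m-1}(\Delta)\leq f_{2m-1}(J_m(n))$.
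\item[\rm(2)] If $f_1(\lk(u))\leq f_1(J_{m-1}^*(\deg u))$ for every vertex $u$, then $f_1(\Delta)\leq f_1(J_m(n))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $\Delta[A]=L$ has dimension $2m-2$, every facet of $\Delta$ meets $W$. The facets with exactly one vertex in $W$ are those that contain a facet of $L$, and there are $2f_{2m-2}(L)$ of them. All other facets have at least two vertices in $W$. Hence
\begin{equation}\label{eq: facets}
\begin{split}
2f_{2m-1}(\Delta)&\leq 2f_{2m-2}(L)+\sum_{w\in W}f_{2m-2}(\lk(w))\\
&\leq p\,f_{2m-2}(J^*)=2f_{2m-1}(J)\leq 2f_{2m-1}(J_m(n)),
\end{split}
\end{equation}
where the second inequality uses the hypothesis and $\deg w\leq a$.

(2) For $z\in A$, let $\mu(z)$ be the number of non-neighbors of $z$ in $W$. If $\sigma$ is a facet of $L$, then only two of the $p-2$ vertices of $W$ are adjacent to all vertices of $\sigma$. Therefore
\begin{equation}\label{eq: mu}
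\sum_{z\in\sigma}\mu(z)\geq p-4\quad\text{for every facet $\sigma$ of $L$.}
\end{equation}
By Lemma \ref{lm: disjoint}, $L$ has two disjoint facets, so $\sum_{z\in A}\mu(z)\geq2(p-4)$. Summing the degrees over $A$ and over $W$, we get
\begin{equation}\label{eq: edges}
\begin{split}
2f_1(\Delta)&=2f_1(L)+\sum_{z\in A}\big(p-2-\mu(z)\big)+\sum_{w\in W}\deg w\\
&\leq 2f_1(J^*)+2a(p-2)-2(p-4)=2f_1(J)\leq 2f_1(J_m(n)).
\end{split}
\end{equation}
This proves the proposition.
\end{proof}

The upper bound theorem is now immediate.

\begin{theorem}\label{thm: bound}
Let $\Delta$ be a $5$-dimensional flag Eulerian complex with $n$ vertices, for instance a flag homology $5$-manifold. Then $f_i(\Delta)\leq f_i(J_3(n))$ for $0\leq i\leq5$.
\end{theorem}

\begin{proof}
By Lemma \ref{lm: links}, both parts of Proposition \ref{prop: count} apply with $m=3$. They give the cases $i=1,5$, and (\ref{eq: DS}) gives the cases $i=2,3,4$.
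\end{proof}

We turn to the maximizers. Equality in the edge count forces a $1$-dimensional join factor to split off.

\begin{lemma}\label{lm: split}
Under the hypothesis of Proposition \ref{prop: count}(2), suppose that $f_1(\Delta)=f_1(J_m(n))$. Then $\Delta=D*K$, where $D$ is a disjoint union of circles with $p$ vertices in total and $K$ is the link of an edge.
\end{lemma}

\begin{proof}
Equality holds throughout (\ref{eq: edges}), whichever vertex of degree $a$ is taken as $v$. Hence
\begin{enumerate}
\item[(i)] every non-neighbor of a vertex of degree $a$ has degree $a$;
\item[(ii)] $\sum_{z\in A}\mu(z)=2(p-4)$;
\item[(iii)] $J=J_m(n)$.
\end{enumerate}
We claim that there is a pair $Z\subseteq A$ of nonadjacent vertices of degree $a$ such that every vertex of $W\cup Z$ is adjacent to every vertex of $A\setminus Z$.

Suppose first that $p\geq5$, and let $Z=\{z\in A:\mu(z)>0\}$. By (i), applied twice, each $z\in Z$ has degree $a$, so it has $p-3$ non-neighbors. At least one of them lies in $A$, by Lemma \ref{lm: disjoint} applied to $L$. If two of them did, they would extend to disjoint facets of $L$, neither containing $z$. By (\ref{eq: mu}), the sum in (ii) would then be at least $2(p-4)+\mu(z)$, which is impossible. So $z$ has exactly one non-neighbor in $A$, and $\mu(z)=p-4$. Now (ii) gives $|Z|=2$. If $Z$ were an edge, then by Lemma \ref{lm: disjoint} some facet of $L$ would avoid $Z$, contrary to (\ref{eq: mu}). Thus each vertex of $Z$ is the only non-neighbor of the other in $A$. Since $\mu$ vanishes on $A\setminus Z$, the claim follows.

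Suppose next that $p=4$, so that $a=n-2$. By (iii), the circles of $J$ have length $4$ or $5$. Hence at least four vertices of $J$ have degree $n-2$, and the rest have degree $n-3$. As $\Delta$ has the same degree sum, it too has at least four vertices of degree $n-2$. Each of them has a single non-neighbor, so by (i) they fall into nonadjacent pairs. One pair is $W$, and any other pair serves as $Z$. This proves the claim.

By flagness, $\Delta=D*K$ with $D=\Delta[W\cup Z]$ and $K=\Delta[A\setminus Z]$. Each of the $p$ vertices of $D$ has degree $a$ in $\Delta$ and has $a-2$ neighbors in $K$, so the graph of $D$ is $2$-regular. The neighbors of $v$ in $D$ form the non-edge $Z$, so an edge $e$ of $D$ containing $v$ is a facet of $D$, and $K=\lk(e)$. Since $\Delta$ is pure, so is $D$. Hence $D$ has no triangles and is a disjoint union of circles.
\end{proof}

\begin{theorem}\label{thm: equality}
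Let $\Delta$ be a $5$-dimensional flag Eulerian complex with $n$ vertices, and let $1\leq i\leq5$. Then $f_i(\Delta)=f_i(J_3(n))$ if and only if $\Delta=D_1*D_2*D_3$, where each $D_j$ is a disjoint union of circles with $\lfloor n/3\rfloor$ or $\lceil n/3\rceil$ vertices in total. If $\Delta$ is a homology manifold or is normal, this happens only for $\Delta=J_3(n)$.
\end{theorem}

\begin{proof}
A disjoint union of circles has the same face numbers as one circle on the same vertex set. So the joins in the statement have the face numbers of $J_3(n)$.

Conversely, assume that $f_i(\Delta)=f_i(J_3(n))$. We first show that $f_1(\Delta)=f_1(J_3(n))$. For $i\leq3$, this follows from (\ref{eq: DS}) and Theorem \ref{thm: bound}. For $i\geq4$, we have $f_5(\Delta)=f_5(J_3(n))$, so equality holds throughout (\ref{eq: facets}). This means that no face has three vertices in $W$, that $f_4(\lk(w))=f_4(J^*)$ for all $w\in W$, and that $J=J_3(n)$. The second condition gives $\deg w=a$ for all $w\in W$ by Lemma \ref{lm: links}, and $f_1(L)=f_1(J^*)$ by Lemma \ref{lm: DS}. The first condition gives
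\[F_\Delta(x)=F_L(x)+x\sum_{w\in W}F_{\lk(w)}(x)-x^2\sum_{e\in E}F_{\lk(e)}(x),\]
where $E$ is the edge set of $\Delta[W]$. By (\ref{eq: Eulerian}), at $x=-1$ this reads $1=-1+|W|-|E|$, so $|E|=p-4$. Comparing the coefficients of $x^2$ and using (\ref{eq: model}), we obtain
\[f_1(\Delta)=f_1(J^*)+a(p-2)-(p-4)=f_1(J)=f_1(J_3(n)).\]

Lemma \ref{lm: split} now yields $\Delta=D_1*K$, where $D_1$ has $p$ vertices and $p$ edges, and $K$ is a $3$-dimensional flag Eulerian complex. Since $f_1(\Delta)=f_1(J)$ by (\ref{eq: edges}), we have $f_1(K)=f_1(J_2(n-p))$. By the case $d=3$ of Lemma \ref{lm: DS}, $K$ satisfies the hypothesis of Proposition \ref{prop: count}(2) with $m=2$. Applying Lemma \ref{lm: split} to $K$ gives $K=D_2*D_3$. Here the edge link $D_3$ is a flag $1$-pseudomanifold, so all three $D_j$ are disjoint unions of circles. The formula for $f_1$ in (\ref{eq: joins}) holds for their join, and therefore their vertex numbers differ by at most one.

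Finally, each $D_j$ is the link of a $3$-face of $\Delta$, namely the union of an edge from each of the other two factors. If $\Delta$ is a homology manifold or is normal, then such a link is connected. Hence each $D_j$ is a circle and $\Delta=J_3(n)$.
\end{proof}

\end{document}
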